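\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathcal{Q}}

\title[Chow cohomology of spherical varieties by integration]
{Equivariant Chow cohomology of spherical varieties by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gonzales' presentation of the rational equivariant
operational Chow ring of a complete, possibly singular, spherical variety.
A family of polynomials at the fixed points comes from an operational class
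exactly when its integrals over invariant subvarieties are polynomials.
Unique factorization reduces this test to curves and certain surfaces, and each
of these gives one congruence. The proof uses neither resolution of
singularities nor the smooth case of the theorem.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Consider a connected reductive group $G$ over an algebraically closed field of
characteristic zero, together with a Borel subgroup $B$ and a maximal torus
$T\subset B$. A $G$-variety $X$, normal or not, is called {\em spherical} when
some $B$-orbit is dense in it. The fixed point set $X^T$ is then finite. In the
spirit of Goresky, Kottwitz and MacPherson \cite{GKM}, one asks which families
of polynomials $(f_x)_{x\in X^T}$ are restrictions of classes in the equivariant
operational Chow ring $A^*_T(X)_\Q$.

\smallskip

For smooth projective $X$, Brion \cite[Theorem 7.3]{Br} found that these
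families are cut out by congruences of three kinds:
\[
f_x\equiv f_y \bmod \chi,\qquad
f_x-2f_y+f_z\equiv 0 \bmod \alpha^2,\qquad
f_x-f_y+f_z-f_t\equiv 0 \bmod \alpha^2 .
\]
The first comes from an invariant curve of weight $\chi$, and the other two from
surfaces attached to a root $\alpha$. Gonzales \cite[Theorem 4.8]{Go} extended
this to complete spherical varieties with arbitrary singularities, assuming that
they are covered by $T$-invariant affine open sets. His proof first establishes
the Chang--Skjelbred property, which reduces the problem to the fixed loci $X^H$
of subtori of codimension one. This step descends the theorem of Brion and
Vezzosi--Vistoli for smooth varieties along a smooth envelope. The ring
$A^*_T(X^H)_\Q$ is then computed in stages: for smooth surfaces, for their
contractions, for non-normal surfaces, and for unions of components. Anderson,
Gonzales and Payne \cite{AGP} later treated operational $K$-theory, again by way
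of the components of $X^H$ and their normalizations.

\smallskip

In this note we reprove Gonzales' theorem (Theorem \ref{main.thm}) without
computing any of these intermediate rings. Any family $f=(f_x)$ has an integral
$\int_Yf$ over each invariant subvariety $Y$. It is a rational function, and by
Kronecker duality $f$ comes from $A^*_T(X)_\Q$ exactly when all these integrals
are polynomials. If $Y$ carries a rational eigenfunction of weight $\chi$, then
$\chi\int_Yf$ is a sum of integrals over smaller subvarieties. By induction, two
independent weights force $\int_Yf$ to be a polynomial. The subvarieties which
escape this argument are curves and $SL_2$-surfaces, and their integrals give
the three congruences above. No envelope, descent theorem or
Bia\l ynicki-Birula decomposition is involved, and the hypothesis on affine open
sets is not needed.

\smallskip

Several ingredients have precedents. Kronecker duality is due to Fulton,
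MacPherson, Sottile and Sturmfels \cite{FMSS} and Totaro \cite{To}, and its
equivariant form is \cite[Proposition 3.5]{Go}. We prove that form by the
argument of \cite{FMSS}. The K\"unneth formula it requires is obtained directly
from the non-equivariant one, so we do not need the theorem that spherical
varieties are $T$-linear \cite[Theorem 2.5]{Go}. The use of coprime denominators
goes back to Chang and Skjelbred \cite{CS}. Allday, Franz and Puppe \cite{AFP}
related it, in topology, to the dual of equivariant homology. Goldin and Holm
\cite{GH} used the integration formula to write down the relation imposed by a
four-dimensional fixed component of a Hamiltonian manifold. Our contribution is
to run the divisibility argument on the invariant cycles of the singular variety
itself (Theorem \ref{criterion.thm}). Each subvariety then imposes a single
condition, which can be read off from a birational model.

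\smallskip

The plan is as follows. Section 2 states the general results that we quote.
Section 3 proves duality and the integration criterion. Section 4 applies the
criterion to spherical varieties, and Section 5 comments on the hypotheses.

\section{Definitions and background}

\subsection{Conventions and notation}
Schemes are separated and of finite type over an algebraically closed field
$\kk$, whose characteristic is arbitrary until Section 4. Varieties are integral
and subvarieties are closed. Let $T=\Gm^r$ have coordinate characters
$\epsilon_1,\dots,\epsilon_r$. Put $S=\Z[\epsilon_1,\dots,\epsilon_r]$, and let
$\QQ$ be its fraction field. The subscript $\Q$ means $\otimes\,\Q$.

Let $E=(\A^{N+1}\setminus 0)^r$, so that $E/T=(\PP^N)^r$. The mixed space of a
$T$-scheme $Y$ is $Y_T=(Y\times E)/T$. The equivariant Chow group $A^T_j(Y)$ is
$A_{j+rN}(Y_T)$ for any $N\geq\dim Y-j$. Up to the shift in degree, the same
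group is obtained from $E\times E$ in place of $E$ \cite{EG1}. The sum
$A^T_*(Y)$ is an $S$-module, on which characters act as first Chern classes.
For complete $Y$, pushforward to a point is written $\deg:A^T_*(Y)\to S$.

An operational class $c\in A^j_T(X)$ assigns to each $T$-morphism $g:Y\to X$ an
endomorphism $v\mapsto g^*c\cap v$ of $A^T_*(Y)$ of degree $-j$. These must
commute with equivariant proper pushforward, flat pullback and Gysin maps
(\cite[Chapter 17]{Fu}, \cite{EG1}). They then commute with Chern classes, so
they are $S$-linear. If $X^T$ is finite, restriction along $i_T:X^T\to X$ sends
$c$ to a family $(c_x)_{x\in X^T}$ of elements of $S$.

\subsection{Invariant cycles and localization}

\begin{thm}[{\cite[Theorem 2.1]{Br}}]\label{cycles.thm}
For any $T$-scheme $X$, the classes of invariant subvarieties generate the
$S$-module $A^T_*(X)$. If $u$ is a nonzero rational eigenfunction of weight
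$\chi$ on an invariant subvariety $Y$, then $\chi[Y]=[\operatorname{div}u]$.
\end{thm}

\begin{thm}[{\cite[Theorems 1 and 2]{EG2}}]\label{loc.thm}
Let $X$ be a $T$-variety with $X^T$ finite. The classes $[x]$, $x\in X^T$, form
a basis of $A^T_*(X)\otimes_S\QQ$. If $X$ is smooth, then
$[X]=\sum_x[x]/w(x)$, where $w(x)$ is the product of the tangent weights at $x$.
\end{thm}

\subsection{Orbits of solvable groups}
A spherical variety has finitely many $B$-orbits, by a theorem of Brion and
Vinberg (see \cite{Kn}). By Rosenlicht \cite[Theorem 5]{Ro}, each orbit of a
connected solvable linear group is isomorphic, as a variety, to some
$\A^a\times\Gm^b$. We combine this with the following non-equivariant result.

\begin{thm}[{\cite[Proposition 1]{To}}]\label{totaro.thm}
If $Z$ has a finite stratification by varieties of the form $\A^a\times\Gm^b$,
then $A_*(Z)\otimes A_*(Z')\to A_*(Z\times Z')$ is bijective for every scheme
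$Z'$.
\end{thm}

\section{Kronecker duality and integration}

In this section $X$ is a complete variety on which a connected solvable linear
group containing $T$ acts with finitely many orbits.

\subsection{Equivariant Kronecker duality}

\begin{lem}\label{kunneth.lem}
The $S$-module $A^T_*(X)$ is finitely generated, and the exterior product
$A^T_*(X)\otimes_SA^T_*(Y)\to A^T_*(X\times Y)$ is bijective for every
$T$-scheme $Y$.
\end{lem}

\begin{proof}
The bundle $E\to(\PP^N)^r$ is trivial over each standard affine cell. Hence
$X_T$ is stratified by products of a cell and an orbit, which have the form
$\A^a\times\Gm^b$. The closures of the strata generate $A_*(X_T)$, so each group
$A^T_j(X)$ is finitely generated. The groups with $0\leq j\leq\dim X$ generate
$A^T_*(X)$ by Theorem \ref{cycles.thm}. This proves the first assertion.

By Theorem \ref{totaro.thm}, $A_*(X_T\times Y_T)=A_*(X_T)\otimes A_*(Y_T)$. The
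map
\[
(X\times Y\times E\times E)/T\longrightarrow X_T\times Y_T
\]
is a principal bundle under $(T\times T)/T\simeq\Gm^r$, with first Chern classes
$\epsilon_i\otimes1-1\otimes\epsilon_i$. The Chow group of a principal
$\Gm$-bundle is the cokernel of its first Chern class on the Chow group of the
base \cite[Example 2.6.3]{Fu}. Applying this $r$ times gives
\[
A_*\big((X\times Y\times E\times E)/T\big)=A_*(X_T)\otimes_SA_*(Y_T).
\]
This is the second assertion in codimension at most $N$, and $N$ is arbitrary.
\end{proof}

\begin{prop}\label{kronecker.prop}
The map $\mathcal K:A^*_T(X)\to\Hom_S(A^T_*(X),S)$ given by
$\mathcal K(c)(v)=\deg(c\cap v)$ is bijective.
\end{prop}

\begin{proof}
We follow \cite[Theorem 3]{FMSS}. Let $g:Y\to X$ be a $T$-morphism, with graph
$\gamma_g:Y\to X\times Y$, and let $p_1,p_2$ be the projections of $X\times Y$.
For $v\in A^T_*(Y)$, use Lemma \ref{kunneth.lem} to write
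$\gamma_{g*}v=\sum u_i\times v_i$. Exterior product with the class of an
invariant subvariety is a flat pullback followed by a proper pushforward. So any
$c\in A^*_T(X)$ commutes with the product by $v_i$, and
\[
g^*c\cap v=p_{2*}(p_1^*c\cap\gamma_{g*}v)
=\sum p_{2*}\big((c\cap u_i)\times v_i\big)=\sum\mathcal K(c)(u_i)\,v_i .
\]
Thus $\mathcal K$ is injective.

By finite generation, $\Hom_S(A^T_*(X),S)$ is spanned by homogeneous elements.
Given such an element $\varphi$, define $g^*c\cap v=\sum\varphi(u_i)v_i$. This is
well defined by Lemma \ref{kunneth.lem}. For $h:Y'\to Y$, the graph
$\gamma_{gh}$ is the base change of $\gamma_g$ by $1\times h$. Hence proper
pushforward, flat pullback and Gysin maps along $h$ commute with pushforward
along the graphs. On $A^T_*(X)\otimes_SA^T_*(-)$ they act through the second
factor, so they also commute with $\varphi\otimes1$. Therefore $c$ is an
operational class. Taking $g=\mathrm{id}_X$, we have
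$v=p_{1*}\gamma_{g*}v=\sum\deg(v_i)u_i$, and so
$\mathcal K(c)(v)=\sum\varphi(u_i)\deg(v_i)=\varphi(v)$.
\end{proof}

\subsection{The integration criterion}
Assume now that $X^T$ is finite, and let $f=(f_x)_{x\in X^T}$ be a family in
$S_\Q$. By Theorem \ref{loc.thm} there is a unique $S$-linear map
$\varphi_f:A^T_*(X)\to\QQ$ with $\varphi_f([x])=f_x$ for all $x$. For an
invariant subvariety $Y\subset X$ we set
\[
\int_Yf=\varphi_f([Y]).
\]
Suppose that $\pi:M\to Y$ is an equivariant birational morphism, where $M$ is
smooth and complete and $M^T$ is finite. Since $\pi_*[M]=[Y]$, Theorem
\ref{loc.thm} gives
\begin{equation}\label{integral.eq}
\int_Yf=\sum_{p\in M^T}\frac{f_{\pi(p)}}{w(p)} .
\end{equation}

\begin{thm}\label{criterion.thm}
The map $i_T^*:A^*_T(X)_\Q\to A^*_T(X^T)_\Q$ is injective, and the following
conditions on a family $f$ are equivalent.
\begin{enumerate}[(a)]
\item $f$ lies in the image of $i_T^*$.
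\item $\int_Yf\in S_\Q$ for every invariant subvariety $Y$.
\item $\int_Yf\in S_\Q$ for every invariant subvariety $Y$ of positive dimension
that is fixed pointwise by a subtorus of codimension one.
\end{enumerate}
\end{thm}

\begin{proof}
Since $A^T_*(X)$ is finitely generated, Proposition \ref{kronecker.prop}
identifies $A^*_T(X)_\Q$ with $\Hom_S(A^T_*(X),S_\Q)$. We have
$\mathcal K(c)([x])=c_x$, so $\mathcal K(c)=\varphi_{i_T^*c}$. Hence $i_T^*$ is
injective, and $f$ is in its image exactly when $\varphi_f$ takes values in
$S_\Q$. By Theorem \ref{cycles.thm}, this is condition (b).

It remains to deduce (b) from (c). We use induction on $\dim Y$, the case of a
point being clear. The normal locus of $Y$ contains a nonempty invariant affine
open set \cite{Su}, so the field $\kk(Y)$ is generated by eigenfunctions. If
their weights all lie on one line, then a subtorus of codimension one acts
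trivially on $Y$, and (c) applies. Otherwise there are eigenfunctions $u_1,u_2$
with linearly independent weights $\chi_1,\chi_2$. The components of their
divisors are invariant, so Theorem \ref{cycles.thm} and induction give
\[
\chi_i\int_Yf=\varphi_f([\operatorname{div}u_i])\in S_\Q\qquad(i=1,2).
\]
As $\chi_1$ and $\chi_2$ are coprime in the factorial ring $S_\Q$, it follows
that $\int_Yf\in S_\Q$.
\end{proof}

\section{Equivariant Chow cohomology of spherical varieties}

From here on $\kk$ has characteristic zero, $T\subset B\subset G$ are as in
Section 1, and $X$ is a complete spherical $G$-variety.

\subsection{Preliminaries}\label{prelim.sec}
We list the subvarieties that occur in condition (c). The two lemmas below are
known (cf.\ \cite[Proposition 7.1]{Br} and \cite{Ah}), and we include direct
proofs.

\begin{lem}\label{dim.lem}
Let $H\subset T$ be a subtorus, and let $d$ be the number of positive roots that
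are trivial on $H$. Then $X^H$ is a finite union of orbits of the centralizer
$C_B(H)$, and $\dim X^H\leq\dim(T/H)+d$.
\end{lem}

\begin{proof}
Suppose that $H$ fixes both $x$ and $bx$, where $b\in B$. Then $H$ and
$b^{-1}Hb$ are tori in the stabilizer $B_x$. Maximal tori of $B_x$ are
conjugate, so after changing $b$ within $bB_x$ we may assume that both lie in
one torus. For $h\in H$, the commutator $h^{-1}b^{-1}hb$ lies in that torus and
is unipotent, so it is trivial. Thus $b\in C_B(H)$, and each of the finitely
many $B$-orbits meets $X^H$ in at most one $C_B(H)$-orbit. The bound follows,
since $\dim C_B(H)/H=\dim(T/H)+d$.
\end{proof}

In particular $X^T$ is finite. An invariant curve is therefore normalized by
$\PP^1$, with nonzero tangent weights $\chi,-\chi$ at the two fixed points. We
say that the curve {\em joins} the images of these points, {\em with weight}
$\chi$.

If $H$ has codimension one, then $\dim X^H\leq1$ unless $H$ is the identity
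component $T_\alpha$ of the kernel of a positive root $\alpha$. In that case
$\dim X^H\leq2$, so any surface $Y\subset X^{T_\alpha}$ is an irreducible
component. The homomorphism $SL_2\to G$ attached to $\alpha$ centralizes
$T_\alpha$, so $SL_2$ acts on $Y$. It has a dense orbit by Lemma \ref{dim.lem},
because $C_G(T_\alpha)$ is the product of $T_\alpha$ and the image of $SL_2$.

Let $SL_2$ act on $\PP^2=\PP(\mathfrak{sl}_2)$ by conjugation, on
$\F_0=\PP^1\times\PP^1$ diagonally, and on
$\F_n=\PP(\mathcal O_{\PP^1}\oplus\mathcal O_{\PP^1}(n))$, $n\geq1$, in the
natural way. Each surface has a dense orbit. The remaining orbits are,
respectively, a conic, the diagonal, and two sections of self-intersection
$\pm n$. Write $P_n$ for the normal surface obtained from $\F_n$ by contracting
the negative section; thus $P_1=\PP(\kk^2\oplus\kk)$.

\begin{lem}\label{model.lem}
Let $Y$ be a complete surface on which $SL_2$ acts with a dense orbit. There is
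an equivariant birational morphism $\pi:M\to Y$ with $M=\PP^2$ or $M=\F_n$,
$n\geq0$. The induced map from $M$ to the normalization $\tilde Y$ is an
isomorphism or the contraction $\F_n\to P_n$.
\end{lem}

\begin{proof}
Let $D$ and $U$ be the diagonal and upper unitriangular subgroups of $SL_2$. The
dense orbit is $SL_2/K$ with $\dim K=1$. Up to conjugacy, the identity component
of $K$ is $D$ or $U$. As $K$ normalizes it, $K$ is $N(D)$, $D$ or $\mu_nU$ with
$\mu_n\subset D$. These are the generic stabilizers of $\PP^2$, $\F_0$ and
$\F_n$, so there is an equivariant birational map $M\dashrightarrow\tilde Y$.
Its indeterminacy locus is finite and invariant. It is therefore empty, because
$SL_2$ fixes no point of $M$. A contracted curve is invariant and has negative
self-intersection, so it can only be the negative section of $\F_n$. Zariski's
main theorem gives the last assertion.
\end{proof}

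Apply this to $Y\subset X^{T_\alpha}$. The finite kernel of the surjection
$D\to T/T_\alpha$ acts trivially on $Y$, hence on $M$. So $T$ acts on $M$
through $T/T_\alpha$, and $\pi$ is $T$-equivariant. Let $0,\infty\in\PP^1$ have
tangent weights $\alpha,-\alpha$, and label the points of $M^T$ as follows.
\begin{itemize}
\item On $\PP^2$, let $x,y,z$ be the eigenlines of weights $-\alpha,0,\alpha$.
\item On $\F_n$ with $n\geq1$, let $x,z$ be the points of the positive section
over $0,\infty$, and $y,t$ those of the negative section.
\item On $\F_0$, let $x=(0,0)$, $y=(0,\infty)$, $z=(\infty,\infty)$ and
$t=(\infty,0)$.
\end{itemize}
Put $m=n/2$ if $n\geq1$, and $m=1$ if $n=0$. The tangent weights are then
\begin{equation}\label{weights.eq}
\begin{array}{c|cccc}
M & x & y & z & t\\ \hline
\PP^2 & (\alpha,2\alpha) & (\alpha,-\alpha) & (-\alpha,-2\alpha) & \\
\F_n & (\alpha,m\alpha) & (\alpha,-m\alpha) & (-\alpha,-m\alpha) &
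(-\alpha,m\alpha)
\end{array}
\end{equation}
For $n\geq1$ this holds because the two sections have normal bundles
$\mathcal O(\pm n)$, while $\mathcal O(2)$ is the tangent bundle of $\PP^1$. We
keep the letters $x,y,z,t$ for the images of these points in $Y$. When
$\tilde Y=P_n$, we have $t=y$ in $Y$.

\subsection{The presentation}

\begin{thm}\label{main.thm}
For any complete spherical $G$-variety $X$, the restriction
\[
i_T^*:A^*_T(X)_\Q\longrightarrow A^*_T(X^T)_\Q=\bigoplus_{x\in X^T}S_\Q
\]
is injective. A family $(f_x)$ belongs to its image if and only if the following
congruences hold, with $\alpha$ ranging over the positive roots and the fixed
points labelled as in Section \ref{prelim.sec}.
\begin{enumerate}[(i)]
\item $f_x\equiv f_y\bmod\chi$, for each invariant curve joining $x$ and $y$
with weight $\chi$.
\item $f_x-2f_y+f_z\equiv0\bmod\alpha^2$, for each irreducible component of
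$X^{T_\alpha}$ with normalization $\PP^2$ or $P_n$.
\item $f_x-f_y+f_z-f_t\equiv0\bmod\alpha^2$, for each irreducible component of
$X^{T_\alpha}$ with normalization $\F_n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{criterion.thm} and Lemma \ref{dim.lem}, $i_T^*$ is injective,
and $f$ is in its image exactly when $\int_Yf\in S_\Q$ for all invariant curves
$Y$ and all two-dimensional components $Y$ of the loci $X^{T_\alpha}$. Apply
\eqref{integral.eq} to the normalization of a curve, and to the model of a
surface given by Lemma \ref{model.lem}. By \eqref{weights.eq}, the integral
$\int_Yf$ equals
\[
\frac{f_x-f_y}{\chi},\qquad
\frac{f_x-2f_y+f_z}{2\alpha^2},\qquad
\frac{f_x-f_y+f_z-f_t}{m\alpha^2}
\]
for $M=\PP^1$, $\PP^2$, $\F_n$ respectively. If $\tilde Y=P_n$, then $t=y$, and
the last numerator is $f_x-2f_y+f_z$. These fractions are polynomials exactly
when (i), (ii) and (iii) hold.
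\end{proof}

\section{Further remarks}

\noindent(1) {\em Locally linearizable actions.}
The proof does not require the labelled points of a surface $Y$ to be distinct.
Under the hypothesis of \cite{Go}, that $X$ is covered by $T$-invariant affine
open sets, the normalization $\tilde Y\to Y$ is bijective, so the points in (ii)
and in (iii) are distinct. Indeed, this finite birational map is injective on
each $SL_2$-orbit and preserves its dimension. It can thus fail to be injective
only by identifying the two invariant sections of $\F_n$. It would then identify
$x$ and $y$, which are fixed by the same Borel subgroup. The fiber through them
would map onto a complete curve with a single $T$-fixed point. Such a curve lies
in every invariant neighborhood of that point, so none of these could be affine.

\medskip

\noindent(2) {\em Positive characteristic.}
Section 3 and Lemma \ref{dim.lem} hold over any algebraically closed field. In
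Lemma \ref{model.lem}, take $K$ to be the reduced stabilizer and read $\PP^2$ as
the symmetric square of $\PP^1$. The same argument then gives a generically
finite morphism $\pi:M\to Y$, equivariant for $T_\alpha\times D$. Replacing $T$
by this isogenous torus changes neither $S_\Q$ nor the expansion of $[Y]$ in the
basis of Theorem \ref{loc.thm}. The right side of \eqref{integral.eq} is merely
divided by the degree of $\pi$. So Theorem \ref{main.thm} holds in every
characteristic, provided that (ii) is imposed when $M=\PP^2$ and (iii) when
$M=\F_n$, on the images of the labelled points.

\end{document}
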